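# Necessary and sufficient conditions for funnel control of linear non-minimum phase systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider output tracking within a prescribed performance funnel for stabilizable linear systems with unstable zero dynamics. Zeros on the imaginary axis and bounded disturbances in every state equation are allowed. We prove a necessary and sufficient condition for solvability of this problem, and we design a funnel controller which solves it whenever any feedback does. Apart from a control direction, the design needs a model of the unstable internal dynamics only, and the controller uses a finite preview of the reference. The condition becomes explicit if these dynamics are undisturbed or consist of one positive zero. Examples give sharp thresholds and show that no model-free controller has the same range.

## 1. Introduction

We determine when the tracking error of a linear non-minimum phase system can be kept within a prescribed performance funnel. Funnel control goes back to [6]; see the survey [4]. Its standard hypothesis is stability of the internal dynamics. This hypothesis persists in recent work such as [8], and in the exact feasibility conditions for barrier function governors in [16]. Unstable zeros are known to limit tracking performance [13].

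The closest result is due to Berger [2, Thms. 3.3 and 4.5], who applies a funnel controller to a redefined output. For a system with $m$ outputs and relative degree $r$, the assumptions include the following.

- **(A1)** The unstable internal dynamics are contained in a subsystem of dimension $\ell m$ whose controllability indices all equal $\ell$.
- **(A2)** The reference produces a bounded response in the internal modes on the imaginary axis.
- **(A3)** The disturbance does not enter the subsystem in (A1).

Moreover, the disturbance must not enter the first $r-1$ output derivatives, and the controller integrates an unstable reference generator whose initial value depends on the entire future of the reference. The outcome is an error bound in terms of auxiliary funnels. How to choose these for a given funnel, and how to admit further disturbances, is left open. The method has been carried over to multibody systems in [3, 5]. We are not aware of a characterization of the achievable funnels.

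A related line of research concerns stabilization under time-invariant constraints. Stoorvogel, Saberi and Shi [14] reduce the computation of the recoverable region to a system of lower dimension and stabilize this region semiglobally. We share the underlying viewpoint that a constrained output is a constrained input for the zero dynamics.

In the present paper we remove (A1)–(A3) and the restriction on the output derivatives. Theorem 3.2 characterizes solvability and provides a controller for every solvable case, working directly with the given funnel. In the setting of [2] the characterization reduces to one family of integral inequalities. It shows that the assertion following [2, Thm. 4.5], that every funnel containing the initial error can be achieved, requires an additional hypothesis.

We adapt several known tools and prove what we need of them. The finite-horizon sets in Section 3 are Pontryagin's alternating sums [12]. Their description by martingales is in the spirit of Krasovskii's stochastic program maximin [9]. The outer control loop is a smoothed extremal shift rule [10], and the inner loop follows the recursive design of [1]. To obtain bounded signals on the infinite horizon, we average the alternating sums over their terminal times.

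Throughout, $\|\cdot\|$ is the Euclidean or the induced norm, and $\mathbb C_\pm$ are the open right and left half-planes. The space $\mathcal W^{1,\infty}$ consists of the bounded Lipschitz functions on $\mathbb R_{\ge0}$. We write $\sigma_K(q)=\sup_{a\in K}q^\top a$ for the support function of a set $K$, and $\mathbb E$ for expectation.

### 1.1. System class

Let
$$
\dot x=Ax+Bu+d,\qquad x(0)=x^0,\qquad y=Cx, \tag{1}
$$
where $u(t),y(t)\in\mathbb R^m$ and $(A,B)$ is stabilizable. We assume strict relative degree $r$: $CA^iB=0$ for $i\le r-2$, and $\Gamma=CA^{r-1}B$ is invertible. Corollary 3.4 relaxes this to right invertibility.

By the Byrnes–Isidori form [7, Lem. 3.5] and a spectral splitting, there are linear coordinates $(\xi_1,\dots,\xi_r,\zeta,\eta)$, with $\xi_i=CA^{i-1}x$, in which
$$
\begin{aligned}
\dot\xi_i&=\xi_{i+1}+d_i,\qquad i<r,\\
\dot\xi_r&=\textstyle\sum_{i=1}^rR_i\xi_i+S_-\zeta+S\eta+\Gamma u+d_r,\\
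\dot\zeta&=Q_-\zeta+P_-y+d_\zeta,\\
\dot\eta&=Q\eta+Py+w,\qquad \eta(0)=\eta^0\in\mathbb R^k .
\end{aligned}\tag{2}
$$
Here $Q=\operatorname{diag}(Q_+,Q_0)$, and the spectra of $Q_-,Q_+,Q_0$ lie in $\mathbb C_-,\mathbb C_+,\mathrm i\mathbb R$, respectively. We assume $k\ge1$ and split $P$, $S$ and vectors in $\mathbb R^k$ according to $Q$. The pair $(Q,P)$ is controllable, because a left eigenvector of $Q$ annihilating $P$ would contradict stabilizability.

Fix a nonempty compact convex set $D\subset\mathbb R^k$. A disturbance $d\in\mathcal L^\infty$ is *admissible* if $w(t)\in D$ almost everywhere. No bound on its other components is prescribed.

Our design uses $Q,P,D$ and a matrix $G$ such that $\Gamma G+(\Gamma G)^\top$ is positive definite, for instance $G=\Gamma^{-1}$. The controller measures $\xi=(\xi_1,\dots,\xi_r)$ and $\eta$. The state $\zeta$ and all other parameters may be unknown.

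### 1.2. Control objective

Let $y_{\rm ref},\varphi\in\mathcal W^{1,\infty}$ with $\inf\varphi>0$, and put
$$
e=y-y_{\rm ref},\qquad \psi=1/\varphi,\qquad \lambda=\inf\psi>0 .
$$
A *feedback* is a system
$$
\dot z=F_1(t,z,x),\quad z(0)=z^0,\qquad u=F_2(t,z,x). \tag{3}
$$
The maps $F_i$ are defined on a relatively open set. They are locally bounded, measurable in $t$, and locally Lipschitz in $(z,x)$, locally uniformly in $t$. They may depend on the whole model and the whole reference.

A feedback *achieves the objective* for $d$ if the closed-loop solution is global, $x,z,u$ are bounded, and $\|\varphi e\|_\infty<1$. These bounds may depend on $d$. The problem is *solvable* if some feedback achieves the objective for every admissible $d$.

If $\eta$ and $y$ are bounded, variation of constants gives
$$
\eta_+(t)=-\int_t^\infty e^{-Q_+(t'-t)}\big(P_+y(t')+w_+(t')\big)\,dt'. \tag{4}
$$

### 1.3. Organization of the present paper

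Section 2 introduces the trackability conditions and proves their necessity. Section 3 contains the controller and the main theorem. Explicit forms of the conditions are derived in Section 4. Examples follow in Section 5 and conclusions in Section 6.

## 2. Trackability conditions

An *adjoint solution* is a solution of $\dot p=-Q^\top p$. A *test process* on $[s,T]$, where $0\le s<T$, is given by a partition $s=s_0<\dots<s_J=T$ and an $\mathbb R^k$-valued martingale $(X_1,\dots,X_J)$ on a finite probability space, through
$$
p(t)=e^{-Q^\top t}X_i\quad(s_{i-1}\le t<s_i),\qquad p(T)=e^{-Q^\top T}X_J .
$$
Thus $p$ follows the adjoint equation, except for finitely many random jumps with conditional mean zero. If $\mathcal F_t$ is generated by $p|_{[s,t]}$, then
$$
\mathbb E[p(t')\mid\mathcal F_t]=e^{-Q^\top(t'-t)}p(t),\qquad t\le t'. \tag{5}
$$
Define
$$
H_\theta(t,p)=p^\top Py_{\rm ref}(t)+\sigma_D(p)-\theta\psi(t)\|P^\top p\|.
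$$
The first two terms measure how strongly the reference and the disturbance can push $\eta$ in the direction $p$. The last term is the opposing action of an error of size $\theta\psi(t)$. In integrals, $H_\theta$ stands for $H_\theta(t,p(t))$.

We call the data *trackable* if there are $\theta\in(0,1)$ and $M>0$ with the following properties.

**(T0)** $\varphi(0)\|e(0)\|\le\theta$.

**(T1)** Every test process on every interval $[s,T]$ satisfies
$$
\mathbb E\int_s^TH_\theta\,dt\le M\|\mathbb Ep(s)\|+M\,\mathbb E\|p(T)\|.
$$

**(T2)** Every test process on every interval $[0,T]$ satisfies
$$
\mathbb Ep(0)^\top\eta^0+\mathbb E\int_0^TH_\theta\,dt\le M\,\mathbb E\|p(T)\|.
$$

These properties persist if $\theta$ or $M$ is increased. We first record three estimates.

**Lemma 2.1.** *There is $\gamma>0$, and for each $\kappa>0$ there is $\ell(\kappa)\ge1$, such that every test process on $[s,T]$ satisfies, for $t\in[s,T]$,*

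(a) $\mathbb E\|p(t)\|\le e^{\|Q\|(T-t)}\mathbb E\|p(T)\|$;

(b) $\gamma\,\mathbb E\|p(t)\|\le\int_t^{t+1}\mathbb E\|P^\top p\|\,dt'$ *if* $t+1\le T$;

(c) $\kappa\,\mathbb E\|p_0(t)\|\le\int_t^{t+\ell(\kappa)}\mathbb E\|P^\top p\|\,dt'$ *if* $t+\ell(\kappa)\le T$.

*Proof.* By (5) and Jensen's inequality it suffices to treat adjoint solutions. Then (a) is clear, and (b) holds with
$$
\gamma=\min_{\|q\|=1}\int_0^1\|P^\top e^{-Q^\top t}q\|\,dt,
$$
which is positive by controllability. Integrating (b) gives $\int_t^{t+\ell}\|P^\top p\|\ge\gamma\int_t^{t+\ell-1}\|p_0\|$. Since $Q_0$ has imaginary spectrum, the continuous functions $q\mapsto\int_0^{\ell-1}\|e^{-Q_0^\top t}q\|\,dt$ increase to infinity on the unit sphere as $\ell\to\infty$. By compactness they do so uniformly, which proves (c). ∎

A margin in the funnel can be exchanged for a margin in every state direction.

**Lemma 2.2.** *If the data are trackable, there are $\theta\in(0,1)$ and $\delta,M>0$ such that (T0)–(T2) hold with $H_\theta$ replaced by*
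$$
H(t,p)=H_\theta(t,p)+\delta\|p\|.
$$

*Proof.* Let (T0)–(T2) hold with $\theta_0,M_0$. Use Lemma 2.1(b) for $t\le T-1$ and (a) for the remaining $t$ to obtain
$$
\mathbb E\int_s^T\|p\|\,dt\le\gamma^{-1}\mathbb E\int_s^T\|P^\top p\|\,dt+e^{\|Q\|}\mathbb E\|p(T)\|.
$$
Hence we may take any $\theta\in(\theta_0,1)$, $\delta=\gamma\lambda(\theta-\theta_0)$ and $M=M_0+\delta e^{\|Q\|}$. ∎

We prove necessity for a class of controllers which may also observe the disturbance. Let all disturbance components in (2) except $w$ vanish. A *strategy* assigns a locally integrable input to each measurable $w:\mathbb R_{\ge0}\to D$, such that $u|_{[0,t]}$ depends only on $w|_{[0,t]}$.

**Proposition 2.3.** *Suppose that a strategy satisfies:*

**(S1)** *for each $w$, the state $\eta$ is bounded and $\|\varphi e\|_\infty<1$;*

**(S2)** *for each $T$, $\sup_w\max_{t\le T}\varphi(t)\|e(t)\|<1$.*

*Then the data are trackable. In particular, this holds if the problem is solvable.*

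*Proof.* A feedback solving the problem defines a strategy with (S1). By Gronwall's inequality, its closed-loop solution on $[0,T]$ depends continuously, in the maximum norm, on $t\mapsto\int_0^tw$. Since $D$ is compact and convex, these primitives form a compact set by the Arzelà–Ascoli theorem. Thus the supremum in (S2) is attained, and (S2) holds. It remains to prove the first assertion.

*Step 1: Uniform bounds.* By (4), there is $c_+$ with $\|\eta_+\|_\infty\le c_+$ for all $w$. By (2), $\eta$ is bounded on each compact interval, uniformly in $w$.

We claim that there are a disturbance $w^*$ and numbers $\tau\ge0$, $M_1>0$, $\theta_0\in(0,1)$ such that
$$
w=w^*\text{ on }[0,\tau]\quad\Longrightarrow\quad\|\eta\|_\infty\le M_1,\quad\|\varphi e\|_\infty\le\theta_0. \tag{6}
$$
Otherwise we can recursively choose $w_j$ and $\tau_j\ge\tau_{j-1}+1$, with $w_j=w_{j-1}$ on $[0,\tau_{j-1}]$, such that the response to $w_j$ satisfies $\|\eta(t)\|>j$ or $\varphi(t)\|e(t)\|>1-1/j$ for some $t\le\tau_j$. The disturbance which equals $w_j$ on $[0,\tau_j]$ for all $j$ then violates (S1).

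By (S2), we may increase $\theta_0<1$ so that also $\varphi\|e\|\le\theta_0$ on $[0,\tau+2]$ for all $w$.

*Step 2: Interpolation of two responses.* For $\varepsilon\in(0,1)$ let
$$
\chi(t)=\begin{cases}0,&t\le\tau,\\ \varepsilon(t-\tau),&\tau\le t\le\tau+1,\\ \min\{1,\varepsilon e^{\varepsilon(t-\tau-1)}\},&t\ge\tau+1.\end{cases}
$$
Put $\beta=1$ on $[0,\tau+2]$ and $\beta=\chi$ afterwards. Then
$$
\beta\ge\varepsilon,\qquad\int_0^\infty\dot\chi\,dt=1,\qquad0\le\dot\chi(t)\le\varepsilon\beta(t')\quad\text{for }t'\in[t,t+1]. \tag{7}
$$

Let $\hat w(q)$ be the maximizer of $q^\top w$ over $D$ with least norm; this is a Borel function of $q$. Given a test process on $[s,T]$, let $w^{\rm I}=\hat w(p)$ on $[s,T]$ and $w^{\rm I}=w^*$ elsewhere. Let $w^{\rm II}=w^*$ on $[0,\tau]$ and $w^{\rm II}=w^{\rm I}$ afterwards. From the corresponding responses form
$$
\eta=(1-\chi)\eta^{\rm I}+\chi\eta^{\rm II},\qquad e=(1-\chi)e^{\rm I}+\chi e^{\rm II}.
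$$
The two disturbances agree wherever $\chi>0$. Therefore
$$
\dot\eta=Q\eta+P(y_{\rm ref}+e)+w^{\rm I}+\dot\chi(\eta^{\rm II}-\eta^{\rm I}),\qquad\varphi\|e\|\le1-(1-\theta_0)\beta .
$$
By Step 1, a constant $M_\varepsilon$, independent of the test process, bounds $\eta^{\rm II}$ everywhere and $\eta^{\rm I}$ on the bounded set $\{\chi<1\}$. Thus $\|\eta\|\le M_\varepsilon$. Between the jumps of $p$,
$$
\tfrac{d}{dt}\,p^\top\eta\ge H_1+(1-\theta_0)\beta\psi\|P^\top p\|-2\dot\chi\big(c_+\|p\|+M_\varepsilon\|p_0\|\big).
$$
By causality, $\eta(s_i)$ is a function of $X_1,\dots,X_i$, so the jump of $p^\top\eta$ at $s_i$ has mean zero. Moreover, $\eta(s)$ is deterministic and equals $\eta^0$ if $s=0$. With $I=\int_s^T\beta\psi\,\mathbb E\|P^\top p\|\,dt$, we obtain
$$
\begin{aligned}
&\mathbb Ep(s)^\top\eta(s)+\mathbb E\int_s^TH_1\,dt+(1-\theta_0)I\\
&\qquad\le M_\varepsilon\mathbb E\|p(T)\|+2\int_s^T\dot\chi\big(c_+\mathbb E\|p\|+M_\varepsilon\mathbb E\|p_0\|\big)\,dt .
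\end{aligned}\tag{8}
$$

*Step 3: Absorption of the last term.* Let $\ell=\ell(\kappa)$. By Lemma 2.1 and (7), the times $t>T-\ell$ contribute at most $2(c_++M_\varepsilon)e^{\|Q\|\ell}\,\mathbb E\|p(T)\|$ to the last term of (8). The times $t\le T-\ell$ contribute at most
$$
\Big(\frac{2c_+\varepsilon}{\gamma\lambda}+\frac{2M_\varepsilon}{\kappa\varepsilon\lambda}\Big)I .
$$
Choose first $\varepsilon$ and then $\kappa$ so that the bracket is at most $(1-\theta_0)/2$. Since $\beta\ge\varepsilon$, inequality (8) yields (T1) and (T2) with $\theta=1-\varepsilon(1-\theta_0)/2$. Finally, $\theta\ge\theta_0$ gives (T0). ∎

## 3. Controller design and feasibility

Let the data be trackable, and fix $\theta,\delta,M,H$ as in Lemma 2.2. The remaining design parameter is an integer $N\ge1$. Put
$$
L=8M/\delta,\qquad h=L/N,\qquad t_j=jh .
$$
Let $K_{l,l}=\{a\in\mathbb R^k:\|a\|\le M\}$. For $j=l-1,\dots,0$, let $K_{j,l}$ be the set of all $a$ such that
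$$
p(t_j)^\top a+\int_{t_j}^{t_{j+1}}H\,dt\le\sigma_{K_{j+1,l}}\big(p(t_{j+1})\big)\quad\text{for all adjoint solutions }p. \tag{9}
$$
We average these sets over their terminal times, using Minkowski addition:
$$
K_j=\frac1N\sum_{l=j+1}^{j+N}K_{j,l}.
$$
The set $K_j$ involves $y_{\rm ref}$ and $\psi$ only on $[t_j,t_j+L]$. The next lemma shows that the averages satisfy (9) up to a small defect.

**Lemma 3.1.** *The sets $K_j$ are nonempty, compact, convex, and bounded uniformly in $j$ and $N$. We have $\eta^0\in K_0$. For every $a\in K_j$ and every adjoint solution $p$, with $q=p(t_{j+1})$,*
$$
p(t_j)^\top a+\int_{t_j}^{t_{j+1}}H\,dt\le\sigma_{K_{j+1}}(q)+\frac{\delta h}{4}\|q\|. \tag{10}
$$

*Proof.* Let $g_{l,l}(q)=M\|q\|$. For $j<l$ let
$$
g_{j,l}(q)=\inf\Big(M\,\mathbb E\|p(t_l)\|-\mathbb E\int_{t_j}^{t_l}H\,dt\Big),
$$
where the infimum runs over the test processes with partition $t_j,\dots,t_l$ and $\mathbb Ep(t_j)=q$. By Lemma 2.2,
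$$
g_{j,l}(q)\ge-M\|q\|,\qquad g_{0,l}(q)\ge q^\top\eta^0\quad(l\ge1). \tag{11}
$$
The function $g_{j,l}$ is finite and positively homogeneous. It is convex, since choosing between two test processes by an independent coin gives a test process. Hence it is the support function of a nonempty compact convex set $\tilde K_{j,l}$.

Prefixing a test process by an adjoint solution $p$ shows that
$$
g_{j,l}(p(t_j))+\int_{t_j}^{t_{j+1}}H\,dt\le g_{j+1,l}(p(t_{j+1})).
$$
Backward induction gives $\tilde K_{j,l}\subseteq K_{j,l}$. Thus the closed convex sets $K_{j,l}$ are nonempty, and (11) implies $\sigma_{K_{j,l}}(q)\ge-M\|q\|$ and $\eta^0\in K_{0,l}$ for $l\ge1$. In particular $\eta^0\in K_0$.

Iterating (9) yields
$$
\sigma_{K_{j,l}}(p(t_j))\le M\|p(t_l)\|-\int_{t_j}^{t_l}H\,dt .
$$
For $t_l-t_j\le L$, the right-hand side is at most a fixed multiple of $\|p(t_j)\|$. This proves uniform boundedness and compactness.

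Finally, average (9) over $l=j+1,\dots,j+N$. The left-hand side of (10) is then at most
$$
\sigma_{K_{j+1}}(q)+\frac1N\big(\sigma_{K_{j+1,j+1}}(q)-\sigma_{K_{j+1,j+1+N}}(q)\big)\le\sigma_{K_{j+1}}(q)+\frac{2M}N\|q\|,
$$
and $2M/N=\delta h/4$. ∎

Let $\Pi_j$ be the nearest-point projection onto $K_j$, and let $\alpha(a)=a/(1-\|a\|^2)$ for $\|a\|<1$. The controller is
$$
\boxed{\begin{aligned}
b(t)&=\eta(t)-\Pi_j\eta(t),\qquad t_j\le t<t_{j+1},\\
\nu(t)&=-\theta\,P^\top b(t)\big/\max\{\|P^\top b(t)\|,h\},\\
h^2\dot v(t)&=\nu(t)-v(t),\qquad v(0)=\varphi(0)e(0),\\
e_1(t)&=\big(\varphi(t)e(t)-v(t)\big)/h,\\
e_{i+1}(t)&=\xi_{i+1}(t)-\xi_{i+1}(0)+\alpha(e_i(t)),\qquad i<r,\\
u(t)&=-G\,\alpha(e_r(t)).
\end{aligned}}\tag{12}
$$
The first three lines form the outer loop, which selects a normalized error $v$ that keeps $\eta$ near the sets $K_j$. The last three form the inner loop, which makes $\varphi e$ follow $v$. We can now state the main result.

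**Theorem 3.2.** *For the data of Sections 1.1 and 1.2, the following are equivalent.*

(i) *The problem is solvable.*

(ii) *The data are trackable.*

(iii) *For suitable design parameters, the controller (12) is well defined and achieves the objective for every admissible disturbance.*

*More precisely, assume (ii) and let $\theta,\delta,M$ be as in Lemma 2.2. There is $N_0$, depending only on these numbers and on $Q,P,D,\varphi,y_{\rm ref}$, with the following property. For $N\ge N_0$ and every admissible $d$, the closed loop (1), (12) has a unique global solution, the signals $x,v,u,\alpha(e_1),\dots,\alpha(e_r)$ are bounded, and*
$$
\varphi(t)\|e(t)\|\le\theta+h<1\qquad\text{for all }t\ge0. \tag{13}
$$

*Proof.* The controller (12) is of the form (3), so (iii) implies (i). Proposition 2.3 shows that (i) implies (ii). We prove the last assertion. Take $N$ so large that
$$
h\le\min\{(1-\theta)/2,\ 1/(1+\|Q\|)\}.
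$$
The letter $c$ denotes constants depending only on the data listed for $N_0$. In particular, they are independent of $N$, $j$ and $d$.

*Step 1: Local solution.* The closed loop is defined on the relatively open set of all $(t,x,v)$ with $\|e_i\|<1$ for $i=1,\dots,r$. This set contains the initial point, since every $e_i(0)=0$. The right-hand side is locally bounded, measurable in $t$ and locally Lipschitz in $(x,v)$. By [15, §10], there is a unique maximal solution on some $[0,\omega)$, and its graph is not contained in a compact subset of the domain.

Since $\|v(0)\|\le\theta$ and $\|\nu\|\le\theta$, we have $\|v\|\le\theta$. The identity $\varphi e=v+he_1$ gives (13) on $[0,\omega)$.

*Step 2: Boundedness of $\eta$.* Put $b_j=b(t_j)$ and $b_*=\delta/(8+8\|Q\|)$. We show by induction that $\|b_j\|\le b_*$ whenever $t_j<\omega$. Lemma 3.1 gives $b_0=0$.

Assume $\|b_j\|\le b_*$. By Lemma 3.1, (13) and Gronwall's inequality,
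$$
\|\eta(t)\|+\|\dot\eta(t)\|\le c,\qquad\|b(t)-b_j\|\le ch \tag{14}
$$
almost everywhere on $[t_j,t_{j+1})\cap[0,\omega)$. Let $t_{j+1}<\omega$. Then
$$
\|b_{j+1}\|=\max\Big\{0,\max_{\|q\|=1}\Delta(q)\Big\},\qquad\Delta(q)=q^\top\eta(t_{j+1})-\sigma_{K_{j+1}}(q).
$$
Fix a unit vector $q$ and let $p$ be the adjoint solution with $p(t_{j+1})=q$. Integrate $\frac d{dt}p^\top\eta=p^\top(Py+w)$, use $p^\top w\le\sigma_D(p)$, and apply (10) with $a=\Pi_j\eta(t_j)$. This gives
$$
\Delta(q)\le p(t_j)^\top b_j+\int_{t_j}^{t_{j+1}}\big(p^\top Pe+\theta\psi\|P^\top p\|-\delta\|p\|\big)\,dt+\frac{\delta h}4 .
$$
On this interval, $\|p-q\|\le2\|Q\|h$. Replacing $p$ by $q$ therefore changes the first term by at most $\delta h/4$ and the integral by at most $ch^2$.

Next substitute $e=\psi(\nu-h^2\dot v+he_1)$. The term containing $e_1$ contributes at most $ch^2$. So does the term containing $\dot v$, by integration by parts, since $\|v\|\le1$ and $\psi\in\mathcal W^{1,\infty}$. Hence
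$$
\Delta(q)\le q^\top b_j+\int_{t_j}^{t_{j+1}}\psi(t)f(t,q)\,dt-\frac{\delta h}2+ch^2, \tag{15}
$$
where $f(t,q)=q^\top P\nu(t)+\theta\|P^\top q\|$. The function $f(t,\cdot)$ is positively homogeneous and Lipschitz with constant $2\|P\|$. The definition of $\nu$ gives $f(t,b(t))\le h$.

If $\|b_j\|\le b_*/2$, then (15) yields $\Delta(q)\le b_*/2+ch$.

If $\|b_j\|>b_*/2$, put $\vartheta=\big\|q-b_j/\|b_j\|\big\|$. Then
$$
q^\top b_j=\|b_j\|(1-\vartheta^2/2)\le b_*-b_*\vartheta^2/4 .
$$
By (14),
$$
\|b_j\|f(t,q)=f(t,\|b_j\|q)\le h+2\|P\|\big(\|b_j\|\vartheta+ch\big),
$$
so $f(t,q)\le c(\vartheta+h)$. Inserting this in (15) and maximizing over $\vartheta$, we find
$$
\Delta(q)\le b_*-\frac{b_*\vartheta^2}4+ch\vartheta-\frac{\delta h}2+ch^2\le b_*-\frac{\delta h}2+ch^2 .
$$
In both cases $\Delta(q)\le b_*$ once $h$ is small enough. This determines $N_0$ and completes the induction. By (14), $\eta$ is bounded on $[0,\omega)$.

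*Step 3: Boundedness of the remaining signals.* Now $N$ is fixed, and bounds may depend on $N$, $d$ and the whole system. The functions $y=\xi_1$ and $\dot v$ are bounded. So is $\zeta$, because $Q_-$ is Hurwitz.

Let $i\le r$. Suppose that $\xi_1,\dots,\xi_i$ are bounded and, if $i>1$, that $\frac d{dt}\alpha(e_{i-1})$ is bounded. Differentiate $e_i$. Substitute $\xi_{i+1}=e_{i+1}+\xi_{i+1}(0)-\alpha(e_i)$ if $i<r$, and the control law if $i=r$. This gives
$$
\dot e_i=-\Lambda_i(t)\alpha(e_i)+f_i(t)
$$
with bounded $f_i$. The matrix $\Lambda_i$ is the identity for $i<r$ and $\Gamma G$ for $i=r$, multiplied by $\varphi(t)/h$ if $i=1$. Thus, for some $\gamma_i>0$,
$$
\frac12\frac d{dt}\|e_i\|^2\le-\gamma_i\frac{\|e_i\|^2}{1-\|e_i\|^2}+\|f_i\|_\infty .
$$
Since $e_i(0)=0$, it follows that
$$
\|e_i\|^2\le\frac{\|f_i\|_\infty}{\gamma_i+\|f_i\|_\infty}<1 .
$$
Therefore $\alpha(e_i)$, $\dot e_i$ and $\frac d{dt}\alpha(e_i)$ are bounded, as is $\xi_{i+1}$ if $i<r$. By induction, all signals in the statement are bounded.

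*Step 4: Global existence.* If $\omega$ were finite, Steps 1–3 would place the graph of the solution in a compact subset of the domain. Hence $\omega=\infty$. ∎

**Remark 3.3.** (i) Apply the theorem to multiples of $\varphi$. It follows that the infimum of all $\theta>0$ for which (T0)–(T2) hold with some $M$ equals the infimum of the worst-case value of $\|\varphi e\|_\infty$ over all feedbacks with global bounded closed-loop signals.

(ii) By Lemma 2.2, a solvable problem remains solvable if $D$ is enlarged by a small ball. This includes $D=\{0\}$.

(iii) Assumption (A1) of [2] implies stabilizability, and (A3) permits $D=\{0\}$. In that setting $\xi_i=y^{(i-1)}$, and $\eta$ is a linear function of the internal state measured in [2]. Thus (12) needs no additional measurements. It uses exactly one derivative of $y_{\rm ref}$, whereas [2] is stated for $y_{\rm ref}\in\mathcal W^{r-1,\infty}$.

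If the model and the full state are available, the relative degree assumption can be dropped. We use Morse's canonical form [11]. If $C(sI-A)^{-1}B$ has full row rank, then after state feedback, coordinate changes and deletion of redundant inputs, the system is, up to output injection, a direct sum of three parts:

- a part without inputs or outputs;
- a controllable part without outputs;
- one chain of integrators for each output.

Let $\eta$ be the spectral component of the first part belonging to the closed right half-plane. With the output injection and the disturbance included, it satisfies $\dot\eta=Q\eta+Py+w$.

**Corollary 3.4.** *Let (1) be stabilizable and right invertible, not necessarily square, with $\eta,Q,P,w$ as just described. Then the problem is solvable if, and only if, the data are trackable.*

*Proof.* As before, $(Q,P)$ is controllable. The proof of Proposition 2.3 uses no part of (2) other than the equation for $\eta$, so necessity follows.

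For sufficiency, stabilize the second part by feedback, and add integrators at the inputs until all chains have the same length $r$. Output injection does not change the relative degree. A block triangular change of the chain coordinates therefore gives the form (2), with the same $\eta,Q,P,w$. Theorem 3.2 applies. ∎

## 4. Achievable transient behavior of the tracking error

In two cases the test processes can be eliminated. Define
$$
\eta_{\rm ref}(t)=-\int_t^\infty e^{-Q_+(t'-t)}P_+y_{\rm ref}(t')\,dt'.
$$
A condition concerning an absent block of $Q$ is understood to be void.

**Theorem 4.1.** *Let $D=\{0\}$ and $\varphi(0)\|e(0)\|<1$. The problem is solvable if, and only if, the following two conditions hold.*

**(C1)** *For all $q\ne0$,*
$$
q^\top\big(\eta_+^0-\eta_{\rm ref}(0)\big)<\int_0^\infty\psi(t)\,\|P_+^\top e^{-Q_+^\top t}q\|\,dt .
$$

**(C2)** *There are $\theta\in(0,1)$ and $\ell>0$ such that, for all $s\ge0$ and all solutions of $\dot p_0=-Q_0^\top p_0$,*
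$$
\int_s^{s+\ell}p_0^\top P_0y_{\rm ref}\,dt\le\theta\int_s^{s+\ell}\psi\,\|P_0^\top p_0\|\,dt .
$$

*Proof.* The function $H_\theta(t,\cdot)$ is now concave, and the mean of a test process is an adjoint solution. By Jensen's inequality, (T1) and (T2) need only be checked for adjoint solutions.

*Step 1: (T1) is equivalent to (C2).* Apply Lemma 2.1(c) to $(Q_0,P_0)$ and $(-Q_0,P_0)$. For every $\kappa$ there is then an $\ell$ with
$$
\kappa\big(\|p_0(s)\|+\|p_0(s+\ell)\|\big)\le\int_s^{s+\ell}\|P_0^\top p_0\|\,dt . \tag{16}
$$
Thus (T1), with $p_+=0$, gives (C2) with the factor $\theta+M/(\kappa\lambda)$. This is less than one for large $\kappa$.

Conversely, $H_\theta$ is uniformly Lipschitz in $p$, and $\int_s^\infty\|p_+\|\,dt\le c\|p(s)\|$. So it suffices to prove (T1) for $p_+=0$. Divide $[s,T]$ into intervals of length $\ell$ and a shorter final interval. The former contribute at most zero by (C2), and the latter at most $c\|p(T)\|$.

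*Step 2: (T2) implies (C1).* Take $p(0)=(q,0)$ and let $T\to\infty$. This gives the non-strict form of (C1) with the factor $\theta<1$ on the right. That integral is positive by controllability, so (C1) follows.

*Step 3: (T1) and (C1) imply (T2).* Let (T1) hold with $\theta,M$. By compactness of the unit sphere, (C1) remains strict with some factor $\theta'\in(\theta,1)$ on the right. Suppose that (T2) fails for $\theta'$ and every constant. Then there are $T_j$ and adjoint solutions $p^j$ with $\|p^j(0)\|=1$ and
$$
p^j(0)^\top\eta^0+\int_0^{T_j}H_{\theta'}(t,p^j)\,dt>j\,\|p^j(T_j)\|.
$$
Necessarily $T_j\to\infty$: along a bounded subsequence, the left-hand side would be bounded and the right-hand side unbounded. After passing to a subsequence, $p^j$ converges locally uniformly to an adjoint solution $p\ne0$.

Fix $\tau<\tau'$. For $j\ge M$ with $T_j>\tau'$, apply (T1) on $[\tau,T_j]$, and then let $j\to\infty$. We obtain
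$$
p(0)^\top\eta^0+\int_0^\tau H_{\theta'}\,dt+M\|p(\tau)\|\ge(\theta'-\theta)\int_\tau^{\tau'}\psi\|P^\top p\|\,dt . \tag{17}
$$
As $\tau'$ is arbitrary, $P^\top p$ is integrable. Lemma 2.1(c) forces $p_0=0$, so $p$ decays exponentially. The right-hand side of (17) is nonnegative, and $\tau\to\infty$ gives
$$
p(0)^\top\eta^0+\int_0^\infty H_{\theta'}\,dt\ge0 .
$$
This contradicts the choice of $\theta'$. Theorem 3.2 completes the proof. ∎

**Remark 4.2.** Under (A2), the equation $\dot\eta_0=Q_0\eta_0+P_0y_{\rm ref}$ has a bounded solution. The left-hand side in (C2) then equals $[p_0^\top\eta_0]_s^{s+\ell}$, so (16) shows that (C2) holds for every funnel.

Under (A1)–(A3), the exact condition on a funnel containing $e(0)$ is therefore (C1). All such funnels are achievable if, and only if, $\eta_+^0=\eta_{\rm ref}(0)$. Indeed, a funnel which contracts quickly to a small radius makes the right-hand side of (C1) arbitrarily small. This equality is the hypothesis missing from the assertion after [2, Thm. 4.5].

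We turn to a disturbed real zero.

**Theorem 4.3.** *Let $k=1$, $Q=\mu>0$, $D=[-\rho,\rho]$ and $\varphi(0)\|e(0)\|<1$. Put*
$$
a_\theta(t)=\int_t^\infty e^{-\mu(t'-t)}\big(\theta\|P\|\psi(t')-\rho\big)\,dt'.
$$
*The problem is solvable if, and only if,*
$$
\inf_{t\ge0}a_1(t)>0\qquad\text{and}\qquad|\eta^0-\eta_{\rm ref}(0)|<a_1(0). \tag{18}
$$

*Proof.* Assume trackability. In (T1), let $p(s)=\pm1$ with equal probabilities and no later jumps. Letting $T\to\infty$ gives $a_\theta(s)\ge0$. In (T2), the deterministic choices $p(0)=\pm1$ give $|\eta^0-\eta_{\rm ref}(0)|\le a_\theta(0)$. Since $a_1-a_\theta\ge(1-\theta)\|P\|\lambda/\mu$, we obtain (18).

Conversely, (18) implies these two inequalities for $a_\theta$ when $\theta<1$ is close to one. Then
$$
g(t,p)=\eta_{\rm ref}(t)p+a_\theta(t)|p|
$$
is convex in $p$. It satisfies $g(0,p)\ge\eta^0p$ and $|g(t,p)|\le M|p|$ for some $M$. Along adjoint solutions, $\frac d{dt}g(t,p(t))=H_\theta$. By Jensen's inequality, the jumps of a test process do not decrease $\mathbb Eg$. Hence
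$$
\mathbb E\int_s^TH_\theta\,dt\le\mathbb Eg(T,p(T))-g(s,\mathbb Ep(s)),
$$
which gives (T1) and (T2). Theorem 3.2 applies. ∎

In this setting, (T1) holds automatically for deterministic test processes, since they decay exponentially. The first condition in (18) is detected only by random ones, so these cannot be omitted from the general criterion.

## 5. Examples

**Example 5.1.** Consider the system from [2, Sec. 5]:
$$
A=\begin{bmatrix}-1&1&0&0\\0&-3&0&1\\1&0&-2&0\\0&0&3&-1\end{bmatrix},\quad B=\begin{bmatrix}0\\2\\0\\0\end{bmatrix},\quad C=\begin{bmatrix}1&0&-3&0\end{bmatrix},\quad x^0=0 .
$$
The reference is $1-\cos t$ on $[0,2\pi]$ and zero afterwards. Here $\eta=x_3$, $Q=P=1$ and $\eta_{\rm ref}(0)=-(1-e^{-2\pi})/2$.

Allow bounded disturbances in all four equations, the third being bounded by $\rho$. Let $\psi(t)=ae^{-bt}+c$ with $a\ge0$ and $b,c>0$. By Theorem 4.3, the problem is solvable exactly when
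$$
c>\rho\qquad\text{and}\qquad c-\rho+\frac a{1+b}>\frac{1-e^{-2\pi}}2 .
$$
Even without disturbances, no feedback achieves the constant radius $0.49$, although $e(0)=0$.

**Example 5.2.** Let
$$
Q=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad P=\begin{bmatrix}0\\1\end{bmatrix},\qquad D=\{0\},\qquad y_{\rm ref}(t)=\sin t,
$$
and let $\psi>|e(0)|$ be constant. The reference is resonant, so (A2) fails. The functions $P^\top p$ are the sinusoids of frequency one. Since $\sin^2$ and $|\sin|$ have means $1/2$ and $2/\pi$, condition (C2) holds with $\ell=2\pi$ if $\psi>\pi/4$.

Conversely, summing (C2) over consecutive intervals with $P^\top p=\sin t$ gives $1/2\le2\theta\psi/\pi$. Hence the problem is solvable exactly when $\psi>\pi/4$.

The controller (12) measures $\eta$ and uses a model of its dynamics. The last two examples show that neither can simply be omitted.

**Example 5.3.** Let the block $Q_+$ be present. Suppose that a feedback depends on $x$ only through $\xi$ and solves the problem for two initial states which differ only in $\eta_+$, by $q\ne0$.

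Fix an admissible disturbance for the first state. For the second, add $-S_+e^{Q_+t}q$ to $d_r$ on $[0,T]$; this is again admissible. The two solutions have the same $\xi,z,u$ on $[0,T]$, and their values $\eta_+(T)$ differ by $e^{Q_+T}q$. By (4), both values are bounded independently of $T$. This is a contradiction for large $T$.

**Example 5.4.** Consider
$$
\dot y=u,\qquad\dot\eta=\mu\eta+y+w,\qquad|w|\le1,
$$
with $y_{\rm ref}\equiv y(0)=1$, $\eta^0=-3/4$ and $\psi(t)=1.1+e^{-t}$. Then
$$
\eta_{\rm ref}=-\frac1\mu,\qquad a_1(t)=\frac{0.1}\mu+\frac{e^{-t}}{\mu+1}.
$$
By Theorem 4.3, the problem is solvable for $\mu=1$ and for $\mu=2$. We show that no single feedback solves both, even with full state measurement.

Suppose that one does. Continuing any disturbance by $+1$ and by $-1$ after time $t$ and using (4), we see that its trajectories satisfy
$$
|\eta(t)+1/\mu|\le a_1(t) \tag{19}
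$$
for the respective $\mu$. Now apply the feedback to the plant with $\mu=3/2$ and $w=0$. While $|\eta|\le2$, its trajectory is also an admissible trajectory for $\mu=1$, with $w=\eta/2$, and for $\mu=2$, with $w=-\eta/2$.

For $\mu=1$, (19) gives $|\eta|\le1.6$. By continuity, the trajectory is therefore admissible for both plants throughout its existence, and so it is global. But the two intervals in (19) are disjoint for large $t$, a contradiction.

## 6. Conclusion

For stabilizable right invertible linear systems, tracking within a prescribed funnel is possible exactly under (T0)–(T2). These conditions involve only the unstable internal dynamics, the disturbances acting on them, the reference, the funnel and the initial data. For systems with strict relative degree, the controller (12) covers every solvable case without a model of the remaining dynamics, given a suitable matrix $G$.

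We have not optimized the control effort, which may be large near the boundary of solvability. Computing the sets $K_j$ may also be expensive when there are many unstable zeros. Input constraints and nonlinear unstable internal dynamics remain outside the present result.
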